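\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Kur}{K_{\p}^{\mathrm{ur}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[A short proof of the elliptic Lehmer bound of exponent one]{A short proof of the elliptic Lehmer bound of exponent one at a supersingular prime}
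\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mello recently showed that, on an elliptic curve over a number field with a prime of good supersingular reduction, a non-torsion point whose $x$-coordinate has degree $D$ has N\'eron--Tate height at least $c\,D^{-1}\exp(-c'\sqrt{\log3D})$. We give a short, self-contained proof, based on one Vandermonde determinant and one count of $\p$-adically close conjugates. It needs no congruences between characteristic forms, no Green functions and no periodic or critical points, and it does not split into cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, with N\'eron--Tate height $\hh_E$. According to the elliptic Lehmer conjecture, a non-torsion point $P$ of degree $D$ over $K$ should satisfy $\hh_E(P)\gg D^{-1}$. Up to logarithmic factors, Laurent \cite{Lau} obtained this for curves with complex multiplication, Hindry and Silverman \cite{HS} obtained $D^{-2}$ when $j(E)$ is not integral, and Masser \cite{Mas} obtained $D^{-3}$ in general. Mello \cite{Mel} has now reached $D^{-1-o(1)}$ whenever $E$ has a supersingular prime. By Elkies \cite{Elk}, this includes all elliptic curves over $\QQ$.

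We fix a prime $\p$ of $K$, with local ring $\OO\subset K$ and residue field $\FF_q$ of characteristic $p$. Our purpose is to give a simpler proof of Mello's theorem.

\begin{mainthm}[Mello]\label{thm:main}
Suppose that $E$ has good supersingular reduction at $\p$. For suitable constants $c_1,c_2>0$ depending only on $E$, $K$ and $\p$, we have
$$\hh_E(P)\ \ge\ \frac{c_1}{D}\exp\bigl(-c_2\sqrt{\log3D}\bigr),\qquad D=[K(x(P)):K],$$
for all non-torsion $P\in E(\Kbar)$.
\end{mainthm}

In \cite{Mel} the theorem has two parts. In part (i) the right side is divided by the largest absolute ramification index $e_\p(P)\ge1$ of $K(P)$ above $\p$, and in part (ii) $c_2$ is replaced by $c_2+1$. Both follow at once from the inequality above. We make no attempt to optimise the constants.

The proof in \cite{Mel} is a one-prime version of Dobrowolski's method \cite{Dob}. It works with a Latt\`es map $\varphi$ and the sets $S_n$ of conjugates of $\varphi^n(x(P))$. When $|S_n|$ is constant over about $\sqrt{\log D}$ consecutive levels $n$, the bound comes from congruences between the forms vanishing on the $S_n$, together with Baker's inequality for Green functions \cite[\S\S3--6]{Mel}. The levels at which $|S_n|$ decreases need a second argument. A study of the periodic and critical points of $\varphi$ shows that such a decrease forces ramification, and a second energy estimate is made at the last of these levels \cite[\S\S8--9]{Mel}.

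We replace both arguments by a single count, Proposition \ref{prop:cluster}, which does not require $|S_n|$ to be constant. Suppose that $a\in S_0$ has $e$ conjugates under inertia at $\p$. Following them along the orbit, and correcting by a Frobenius automorphism at each step, we get a cluster of $\p$-adically close points that meets every level. A large $e$ makes the cluster big, and a small $e$ makes it tight. Because the function describing the contraction of $\varphi$ is concave, these effects compensate each other and $e$ drops out of the estimate. The result is an energy of at least $k(k+1)$ per point on a suitable union of $k+1$ levels. A determinant bounds the same quantity by heights, with an error $O(\log((k+1)D))$, and we take $k\asymp\sqrt{\log D}$.

Several ingredients are borrowed, although we prove them here. From \cite{Mel} we take the use of a Latt\`es map over $\asymp\sqrt{\log D}$ levels, the contraction estimate \cite[Lemma 8.1(c)]{Mel}, and the clusters of inertia conjugates within one level \cite[Lemma 9.4]{Mel}. The determinant bound is a global form of Baker's inequality \cite{Bak}, and we derive it with Looper's spanning set \cite[\S2.2]{Loo}; a similar determinant is used for polynomials in \cite{MelP}. Using Frobenius when there is little ramification, and inertia otherwise, goes back to Amoroso and Dvornicich \cite{AD}, and was done at a supersingular prime by Habegger \cite{Hab}. Our contribution is Proposition \ref{prop:cluster} and the choice of levels that goes with it. We quote only standard facts on heights, local fields and elliptic curves.

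Section \ref{sec:setting} states the bound for any rational map that lifts Frobenius. The upper and lower estimates for the energy are in \S\ref{sec:det} and \S\ref{sec:clusters}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:lattes}.

\section{Lifts of Frobenius}\label{sec:setting}

In this section we state the dynamical form of the theorem and define the energy at $\p$.

Let $d>1$ be a power of $q$, and let $\Phi=(F,G)$ be a pair of forms of degree $d$ in $\OO[X,Z]$ with
\begin{equation}\label{eq:H}
(F,G)\ \equiv\ (X^d,Z^d)\pmod\p.
\end{equation}
Embed $\Kbar$ over $K$ in an algebraic closure $\Omega$ of $K_\p$. Let $\pi$ be a uniformiser of $\OO$, and $v$ the valuation of $\Omega$ with $v(\pi)=1$. A vector $\va=(a_0,a_1)\in\Omega^2$ is \emph{primitive} if $\min\{v(a_0),v(a_1)\}=0$. By \eqref{eq:H}, $\Phi$ takes primitive vectors to primitive vectors. So $F$ and $G$ are coprime, and define a map $\varphi\colon\PP^1\to\PP^1$ of degree $d$ over $K$ that reduces to $x\mapsto x^d$. Exponents on maps will denote iterates.

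Write $h$ for the absolute logarithmic Weil height and $\hh_\varphi=\lim_n d^{-n}h\circ\varphi^n$ for the canonical height. We recall from \cite{CS} that $|h-\hh_\varphi|\le C_0$ for a constant $C_0$, that $\hh_\varphi\circ\varphi=d\,\hh_\varphi$, and that $\hh_\varphi$ is $\Gal(\Kbar/K)$-invariant, non-negative, and zero exactly at the preperiodic points.

\begin{theorem}\label{thm:dyn}
Assume \eqref{eq:H}. There are $c,c'>0$, depending only on $\Phi$, $K$ and $\p$, such that
$$\hh_\varphi(\alpha)\ \ge\ \frac cD\exp\bigl(-c'\sqrt{\log3D}\bigr),\qquad D=[K(\alpha):K],$$
whenever $\alpha\in\PP^1(\Kbar)$ is not preperiodic.
\end{theorem}

For $a,b\in\PP^1(\Omega)$ with primitive lifts $\va,\vb$, put
$$w(a,b)=v(\va\wedge\vb)\in[0,\infty],\qquad\text{where }\ \va\wedge\vb=a_0b_1-a_1b_0.$$
This is the chordal distance written as a valuation. It is positive exactly when $a$ and $b$ have the same reduction, and $w(a,b)\ge\min\{w(a,z),w(z,b)\}$ for every $z$. The \emph{energy} of a finite set $S\subset\PP^1(\Omega)$ is the sum over ordered pairs
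$$\En(S)=\sum_{a,b\in S,\ a\ne b}w(a,b).$$

\section{A determinant bound for the energy}\label{sec:det}

In this section we bound the energy of a Galois-stable set from above by the heights of its points.

Let $V_n$ be the space of forms of degree $n$ in $K[X,Z]$. Write $\Phi^j=(F_j,G_j)$, so that $(F_0,G_0)=(X,Z)$ and $F_j,G_j$ are coprime forms of degree $d^j$ over $\OO$. We first span $V_n$ by short products of these forms.

\begin{lemma}\label{lem:basis}
For $n\ge1$ there are $j_1,\dots,j_s\ge0$, with $\sum_\nu d^{j_\nu}=n$ and $s\le1+2d\log n$, such that $V_n$ is spanned by the products $H_1\cdots H_s$ with $H_\nu\in\{F_{j_\nu},G_{j_\nu}\}$.
\end{lemma}

\begin{proof}
For $n=1$ take $s=1$ and $j_1=0$. For $n\ge2$ let $j$ be the largest integer with $2d^j-1\le n$, and put $n'=n-d^j\ge1$. The Sylvester matrix of $F_j,G_j$ is invertible, so the ideal $(F_j,G_j)$ contains all forms of degree $2d^j-1$, and hence all forms of degree $n$. Thus $V_n=F_jV_{n'}+G_jV_{n'}$. Since $n<2d^{j+1}$, we have $n'\le(1-\frac1{2d})n$, and so $2d\log n'\le2d\log n-1$. The lemma follows by induction.
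\end{proof}

We now apply the product formula to a Vandermonde determinant written in terms of these products. Put $\lambda=(\log q)/[K:\QQ]$ and $C=1+(2d+2)C_0$.

\begin{proposition}\label{prop:det}
If $S\subset\PP^1(\Kbar)$ is a $\Gal(\Kbar/K)$-stable set of $N\ge2$ points, then
$$\frac{\lambda}{2N}\,\En(S)\ \le\ \sum_{a\in S}\hh_\varphi(a)+C\log N.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:basis} with $n=N-1$, so that $s\le(2d+2)\log N$, and choose a basis $B_1,\dots,B_N$ of $V_{N-1}$ among the products. Lift the points of $S$ to $\va_1,\dots,\va_N\in L^2$, with $L/K$ finite and Galois. By Vandermonde's formula,
$$\Delta=\det\bigl(B_i(\va_l)\bigr)_{i,l}=\gamma\prod_{i<l}\va_i\wedge\va_l\ \ne\ 0,$$
where $\gamma\in\OO\setminus\{0\}$ is, up to sign, the determinant of the coefficients of the $B_i$.

For a place $u$ of $L$, let $|\cdot|_u$ extend a standard absolute value of $\QQ$, let $\|\cdot\|_u$ be the maximum norm, and put
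$$n_u=\frac{[L_u:\QQ_u]}{[L:\QQ]},\qquad M_u=\prod_{l=1}^N\prod_{\nu=1}^s\bigl\|\Phi^{j_\nu}(\va_l)\bigr\|_u.$$
Each of the $N!$ terms of $\Delta$ has absolute value at most $M_u$. So $|\Delta|_u\le N!\,M_u$ at the infinite places, and $|\Delta|_u\le M_u$ at the finite ones. If $u\mid\p$, then $\|\Phi^j(\va)\|_u=\|\va\|_u^{d^j}$ by \eqref{eq:H}. Hence $M_u=\prod_l\|\va_l\|_u^{N-1}$, and as $|\gamma|_u\le1$,
$$\frac{|\Delta|_u}{M_u}\ \le\ \prod_{i<l}\frac{|\va_i\wedge\va_l|_u}{\|\va_i\|_u\|\va_l\|_u}\ =\ |\pi|_u^{\En(S)/2}.$$
For the place given by $L\subset\Omega$, the last equality is the definition of $\En(S)$. It holds for the other $u\mid\p$ because $\Gal(L/K)$ permutes these places transitively and preserves $S$.

Since $\sum_{u\mid\p}n_u\log|\pi|_u=-\lambda$, the product formula for $\Delta$ gives
$$\frac\lambda2\,\En(S)\ \le\ \log N!+\sum_un_u\log M_u\ =\ \log N!+\sum_{a\in S}\sum_{\nu=1}^sh\bigl(\varphi^{j_\nu}(a)\bigr).$$
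The inner sum is at most $(N-1)\hh_\varphi(a)+sC_0$, and $\log N!\le N\log N$. Divide by $N$.
\end{proof}

\section{Clusters and the proof of Theorem \ref{thm:dyn}}\label{sec:clusters}

In this section we find a set of large energy among the conjugates of the points of an orbit, and apply Proposition \ref{prop:det} to it.

\subsection{Contraction}
Let $\Kur\subset\Omega$ be the maximal unramified extension of $K_\p$. Define an increasing function on $[0,\infty]$ by
$$\rho(t)=\min\{dt,\ t+1\}.$$
For real $r\ge1$ we have $r\rho(t)\ge\rho(rt)$. Also $\rho(t)=dt$ for $t\le1/d$, and $\rho(t)=t+1$ for $t\ge1$. By induction, for integers $n,m,k\ge0$,
\begin{equation}\label{eq:rho}
r\rho^n(t)\ \ge\ \rho^n(rt)\quad(r\ge1),\qquad\qquad\rho^{m+k}(d^{-m})=k+1.
\end{equation}

The function $\rho$ measures how fast $\varphi$ brings together points with the same reduction.

\begin{lemma}\label{lem:contract}
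Let $a,b\in\PP^1(\Omega)$ have the same reduction, and let each have degree at most $e$ over $\Kur$. Then $w(\varphi^n(a),\varphi^n(b))\ge\rho^n(1/e)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Lift the common reduction to $z\in\PP^1(\Kur)$. Then $w(a,z)$ is positive and is the valuation of an element of $\Kur(a)$, so $w(a,z)\ge1/e$. The same holds for $b$, and therefore $w(a,b)\ge1/e$.

It remains to show that $w(\varphi(a),\varphi(b))\ge\rho(w(a,b))$ for arbitrary $a,b$. As a polynomial in four variables, $\Phi(\va)\wedge\Phi(\vb)-(\va\wedge\vb)^d$ vanishes wherever the irreducible polynomial $\va\wedge\vb$ does, and by \eqref{eq:H} its coefficients lie in $\p$. So by Gauss's lemma
$$\Phi(\va)\wedge\Phi(\vb)=(\va\wedge\vb)^d+\pi\,(\va\wedge\vb)\,R(\va,\vb),$$
where $R$ has coefficients in $\OO$. Evaluate this at primitive lifts of $a$ and $b$, whose images under $\Phi$ are again primitive.
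\end{proof}

\subsection{A cluster meeting every level}
Fix $\alpha\in\PP^1(\Kbar)$, not preperiodic. Let $S_n$ be the set of $K$-conjugates of $\varphi^n(\alpha)$, and put $D_n=|S_n|$ and $D=D_0$. The points of $S_n$ have canonical height $d^n\hh_\varphi(\alpha)>0$, so the $S_n$ are pairwise disjoint. As $\varphi$ has degree $d$ and maps $S_n$ onto $S_{n+1}$,
\begin{equation}\label{eq:deg}
D_{n+1}\ \le\ D_n\ \le\ d\,D_{n+1}.
\end{equation}
The fibres of $\varphi^n\colon S_0\to S_n$ are Galois conjugate to each other, so each has $D/D_n$ points.

The following count is the main step of the proof.

\begin{proposition}\label{prop:cluster}
Let $k\ge1$ and $m\ge0$ be integers with $D\le d^mD_{m+2k}$, and let $S=S_{m+k}\cup\dots\cup S_{m+2k}$. Then $\En(S)\ge k(k+1)\,|S|$.
\end{proposition}

\begin{proof}
Since $d$ is a power of $q$, some $\tau\in\Gal(\Omega/K_\p)$ acts on the residue field as the inverse of $x\mapsto x^d$. It commutes with $\varphi$, preserves $\Kur$, and permutes each $S_n$. So the map $T=\tau\circ\varphi$ of $\PP^1(\Omega)$ preserves the reduction of every point, and does not increase its degree over $\Kur$. Put $n=m+k$. For $0\le i\le k$ the map
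$$f_i=\varphi^n\circ T^i=\tau^i\circ\varphi^{n+i}\colon\ S_0\longrightarrow S_{n+i}$$
is surjective, and its fibres have $D/D_{n+i}\le D/D_{m+2k}\le d^m$ points.

Let $b\in S$, and write $b=f_j(a)$ with $a\in S_0$ and $0\le j\le k$. Let $A\subseteq S_0$ be the set of conjugates of $a$ over $\Kur$, and let $e=|A|$. Inertia acts trivially on the residue field. Hence the points of $A\cup T(A)\cup\dots\cup T^k(A)$ all have the same reduction, and they have degree at most $e$ over $\Kur$. By Lemma \ref{lem:contract},
$$w(b,b')\ \ge\ \rho^n(1/e)\qquad\text{for all }b'\in f_0(A)\cup\dots\cup f_k(A).$$
The $k$ sets $f_i(A)\subseteq S_{n+i}$ with $i\ne j$ are disjoint and do not contain $b$. Each has at least $r=\max\{1,e/d^m\}$ points. Since $w\ge0$ and $r/e\ge d^{-m}$, we obtain from \eqref{eq:rho}
$$\sum_{b'\in S,\ b'\ne b}w(b,b')\ \ge\ k\,r\,\rho^n(1/e)\ \ge\ k\,\rho^n(r/e)\ \ge\ k\,\rho^{m+k}(d^{-m})\ =\ k(k+1).$$
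Now sum over $b\in S$.
\end{proof}

\subsection{Choice of the levels}
Taking the least admissible $m$ keeps the total height of $S$ small.

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Put $y=\sqrt{\log3D}\ge1$, $\beta=\max\{1,(4C+2)/\lambda\}$ and $k=\lceil\beta y\rceil$. Let $m\ge0$ be the least integer with $D\le d^mD_{m+2k}$, which exists as every $D_n\ge1$. Then
$$d^mD_{m+2k}\ \le\ d\,D.$$
This is clear if $m=0$, and if $m\ge1$ then $d^{m-1}D_{m+2k}\le d^{m-1}D_{m-1+2k}<D$ by minimality.

Let $S$ be as in Proposition \ref{prop:cluster}, so that $2\le|S|\le(k+1)D$. By \eqref{eq:deg} the sequence $d^nD_n$ is non-decreasing, so
$$\sum_{a\in S}\hh_\varphi(a)=\sum_{n=m+k}^{m+2k}d^nD_n\,\hh_\varphi(\alpha)\ \le\ (k+1)\,d^{2k+1}D\,\hh_\varphi(\alpha).$$
Propositions \ref{prop:det} and \ref{prop:cluster} now give
$$\frac\lambda2\,k(k+1)\ \le\ (k+1)\,d^{2k+1}D\,\hh_\varphi(\alpha)+C\log\bigl((k+1)D\bigr).$$
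As $k\ge y\ge1$, we have $\log((k+1)D)\le k+y^2\le2(k+1)y$. Dividing by $k+1$, we find
$$d^{2k+1}D\,\hh_\varphi(\alpha)\ \ge\ \Bigl(\frac{\lambda\beta}2-2C\Bigr)y\ \ge\ 1.$$
Since $k\le\beta y+1$, the theorem holds with $c=d^{-3}$ and $c'=2\beta\log d$.
\end{proof}

\begin{remark}
Theorem \ref{thm:dyn} extends to any rational map over $K$ of degree $p^r>1$ whose reduction at $\p$ is $M(x^{p^r})$, with $M\in\mathrm{PGL}_2(\FF_q)$. Indeed, some iterate reduces to $M'(x^{q^r})$ with $M'\in\mathrm{PGL}_2(\FF_q)$. As $M'$ has finite order and commutes with $x\mapsto x^{q^r}$, a further iterate has a lift satisfying \eqref{eq:H}, and iterating does not change the canonical height. This recovers the bound of the same shape for polynomials of Frobenius type in \cite{MelP}, where periodic critical points need a separate treatment.
\end{remark}

\section{The Latt\`es map and the proof of Theorem \ref{thm:main}}\label{sec:lattes}

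In this section we check that multiplication by a suitable power of $p$ on $E$ induces a map satisfying \eqref{eq:H}.

Choose a Weierstrass equation for $E$ over $\OO$ whose reduction $\widetilde E/\FF_q$ is a supersingular elliptic curve; the field $K(x(P))$ does not depend on the equation. We use the division polynomials $\phi_\ell,\psi_\ell^2\in\ZZ[a_1,\dots,a_6][x]$ of \cite[Ex.~3.7]{Sil}, where the $a_i$ are the Weierstrass coefficients. The first is monic of degree $\ell^2$, the second has smaller degree, and $x\circ[\ell]=\phi_\ell/\psi_\ell^2$ on any elliptic curve in Weierstrass form, in any characteristic.

\begin{lemma}\label{lem:lattes}
Let $\ell=q^{24}$ and $d=\ell^2$. Then $\Phi=\bigl(Z^d\phi_\ell(X/Z),\,Z^d\psi_\ell^2(X/Z)\bigr)$ satisfies \eqref{eq:H}.
\end{lemma}

\begin{proof}
Let $\Fr$ be the $q$-power Frobenius endomorphism of $\widetilde E$. By supersingularity, $[q]$ is purely inseparable of degree $q^2$ on $\widetilde E$ \cite[V.3.1]{Sil}. Hence $\Fr^2=\varepsilon\circ[q]$ for an automorphism $\varepsilon$ of $\widetilde E$ \cite[II.2.12]{Sil}. Now $\varepsilon$ commutes with $[q]$, and $\varepsilon^{24}=1$ \cite[III.10.1]{Sil}. So $[\ell]=\Fr^{48}$, and $x\circ[\ell]=x^d$ on $\widetilde E$. This means that $\phi_\ell\equiv x^d\psi_\ell^2\pmod\p$. As $\phi_\ell$ is monic of degree $d$, it follows that $\psi_\ell^2\equiv1$ and $\phi_\ell\equiv x^d\pmod\p$.
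\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\varphi$ given by Lemma \ref{lem:lattes} satisfies $\varphi\circ x=x\circ[\ell]$. The height $\hh_E$ is quadratic, is positive at non-torsion points, and equals $\frac12h\circ x+O(1)$ \cite[VIII.9.3]{Sil}. So for non-torsion $P$,
$$\hh_\varphi(x(P))=\lim_{n\to\infty}\ell^{-2n}h\bigl(x([\ell^n]P)\bigr)=2\hh_E(P)>0.$$
Thus $x(P)$ is not preperiodic, and Theorem \ref{thm:dyn} gives the bound with $c_1=c/2$ and $c_2=c'$.
\end{proof}

\end{document}
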